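# Regular orbits of quasisimple linear groups in cross characteristic: a counterexample and a short reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee has classified the base sizes of linear groups whose layer is an absolutely irreducible quasisimple group of Lie type in cross characteristic. We show that this theorem is false as stated, since it omits a group with no regular orbit on $\mathbb F_{43}^6$. We then give a short proof, without machine computation, that its conclusion holds whenever the simple group involved lies outside an explicit list of 69 groups. We do not redetermine the base sizes for those 69 groups.

## 1. Introduction

A permutation group has a *regular orbit* if some point has trivial stabiliser. For a group $G\le \mathrm{GL}(V)$, with $V$ finite, this says that the *base size* $b(G)$ is $1$. Here $b(G)$ is the least number of vectors whose pointwise stabiliser is trivial. Counting the images of a base gives
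$$b(G)\ge b_0(G):=\lceil \log|G|/\log|V|\rceil .$$

Regular orbits of almost quasisimple groups were first studied in coprime characteristic, for the $k(GV)$-problem, by Liebeck [14], Goodwin [5], and Köhler and Pahlings [9]. Lübeck [15] later closed a gap in [9]. In arbitrary characteristic, alternating and sporadic groups are treated in [2, 3], and groups of Lie type in cross characteristic by Lee [12].

We work in Lee's setting. Thus $V$ has dimension $d$ over $\mathbb F_r$, and the layer $E$ of $G\le\mathrm{GL}(V)$ is quasisimple and absolutely irreducible. The group $S=E/Z(E)$ is of Lie type over $\mathbb F_q$, where $q=p^f$ and $p\nmid r$. Let $Z$ be the group of scalars in $G$ and put $H=G/Z$. By Schur's lemma, $S\le H\le \mathrm{Aut}(S)$.

Theorem 1.1 of [12] asserts that one of the following holds:

1. $b(G)=b_0(G)$;
2. $b(G)=b_0(G)+1$ and $(G,V)$ appears in [12, Table 1.1];
3. $b(G)=b_0(G)+2$ and $(G,V)$ is one of three pairs with $S=U_4(2)$.

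This statement cannot be proved at full strength, because it is false.

**Theorem 1.1.** *The group $G=7\times 6_1.U_4(3).2_2$ has a faithful module $V=\mathbb F_{43}^6$ which satisfies the hypotheses above, and for which $b_0(G)=1$ and $b(G)=2$.*

No row of [12, Table 1.1] has $r=43$, so this pair satisfies none of the three alternatives. Our second result is the part of Lee's theorem that we can prove by a short argument.

**Theorem 1.2.** *Let $G$ and $V$ be as above.*

*(i) If $S$ is not isomorphic to a group in Table 1, then $G$ has a regular orbit on $V$. In particular $b(G)=b_0(G)=1$.*

*(ii) For every $S$, there is a regular orbit if $|V|\ge(2|H|)^{\log_2|H|}$.*

*Hence only finitely many pairs $(G,V)$ have no regular orbit.*

| Type | Groups |
|---|---|
| Linear | $L_2(q)$ for $q\le31$ or $q=41,47,49$; $L_3(q)$ for $q\le7$; $L_4(3)$; $L_5(3)$; $L_n(2)$ for $4\le n\le8$ |
| Unitary | $U_3(q)$ for $q=3,4,5,7,9$; $U_4(3)$; $U_4(4)$; $U_5(3)$; $U_6(3)$; $U_n(2)$ for $4\le n\le9$ |
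| Symplectic | $\mathrm{PSp}_4(q)$ for $q=4,5,7,9$; $\mathrm{PSp}_6(5)$; $\mathrm{PSp}_n(q)$ for $n=6,8,10$ and $q=2,3$ |
| Orthogonal | $\Omega_7(3)$; $\mathrm P\Omega_8^\pm(q)$ for $q=2,3$; $\Omega_{10}^\pm(2)$ |
| Exceptional | ${}^2B_2(8)$; $G_2(q)$ for $q=3,4,5$; ${}^3D_4(q)$ for $q=2,3$; ${}^2F_4(2)'$; $F_4(2)$ |

*Table 1. The 69 excluded simple groups.*

**Remark 1.3.**

(a) Theorem 1.2 falls short of a corrected classification. We do not compute $b(G)$ for the finitely many pairs it leaves. Nor do we claim that adding one row repairs Lee's table.

(b) The simplification comes from two commutator estimates, Proposition 3.4 and Lemma 5.1, which apply to all modules at once. They dispose of many groups that survive the general estimates in [12]:

- $L_2(q)$ with $q\le113$ outside Table 1;
- $U_4(5)$, $U_7(3)$, $U_{10}(2)$ and $U_{11}(2)$;
- $\mathrm{PSp}_4(q)$ for $q=11,13,17,19$, and $\mathrm{PSp}_6(7)$, $\mathrm{PSp}_6(9)$, $\mathrm{PSp}_8(5)$, $\mathrm{PSp}_{12}(3)$, $\mathrm{PSp}_{14}(3)$.

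These are handled there using Weil representations, lists of small modules and machine computation. We need none of these. Our proof also includes the coprime case, which [12] takes from [9].

(c) Counting eigenvectors is the standard method of [14, 5, 9, 12], and Lemma 3.1(ii) is from [7]. For the families not covered by the commutator estimates, our argument is essentially the first step of Lee's. Restriction to root subgroups and their normalisers goes back to Landazuri and Seitz [10], and related arguments bound eigenspaces and character values in [7, 4]. The mechanism behind Theorem 1.1 is the one Lübeck [15] observed for the Weyl group of type $E_8$ over $\mathbb F_{31}$.

Section 2 states the results we quote and Section 3 develops the estimates. Theorem 1.1 is proved in Section 4, and Theorem 1.2(i) in Sections 5–9.

## 2. Preliminaries

In Sections 2.1–2.3 we assume that $S$ is not in Table 1.

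### 2.1. Minimal degrees

**Proposition 2.1** ([10], [18], [8, Table 5.3.A]). *We have $d\ge d_0$, where $d_0$ is given below for classical groups and in Table 2 (Section 9) for exceptional groups.*

| $S$ | $d_0$ |
|---|---|
| $L_n(q)$, $n\ge3$ | $(q^n-1)/(q-1)-2$ |
| $U_3(q)$ | $q(q-1)$ |
| $\mathrm{PSp}_n(q)$, $n\ge4$, $q$ even | $(q^{n/2}-1)(q^{n/2}-q)/(2q+2)$ |
| $\mathrm P\Omega_n^\epsilon(q)$, $n\ge7$, with $q$ odd if $n$ is odd | $q^{n-3}$ |

Some of these bounds are weakened forms of the published ones.

### 2.2. Elements of prime order

For $1\ne x\in\mathrm{Aut}(S)$, let $\alpha(x)$ be the least number of $S$-conjugates of $x$ that generate $\langle S,x\rangle$.

**Proposition 2.2** (Guralnick and Saxl [6, §§3–5]). *Let $x\in \mathrm{Aut}(S)$ have prime order.*

*(i) If $S=L_2(q)$ and $x$ has odd order, then $\alpha(x)=2$.*

*(ii) If $S$ is one of the classical groups displayed in Proposition 2.1, with natural module of dimension $n$, then $\alpha(x)\le n$, with three exceptions. The bound is $n+1$ for symplectic groups, $4$ for involutory automorphisms of $L_3(q)$, and $6$ for involutory automorphisms of $L_4(q)$.*

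*(iii) If $S$ is exceptional of untwisted rank $l$, then $\alpha(x)\le l+4$.*

Write $i_2(H)$ for the number of involutions in $H$.

**Proposition 2.3** ([11, Proposition 1.3]). *If $S$ is linear or symplectic, then $i_2(\mathrm{Aut}(S))<2(q+1)q^{B-1}$, where $B$ is the dimension of a Borel subgroup of the corresponding simple algebraic group.*

### 2.3. Transvections

Let $\hat S$ be $\mathrm{SL}_2(q)=\mathrm{Sp}_2(q)$, or $\mathrm{Sp}_n(q)$ with $n\ge4$ and $q$ odd, or $\mathrm{SU}_n(q)$ with $n\geq4$. Suppose that $S=\hat S/Z(\hat S)$. The following facts are standard; see [8, Chapters 2, 4 and 5].

The group $E$ is a quotient of $\hat S$ by a central $p'$-subgroup, so we may identify $p$-subgroups of $\hat S$ with their images in $E$. Let $W$ be the natural module, with form $(\,,)$ linear in the first variable. Put $\bar\beta=\beta^q$ in the unitary case and $\bar\beta=\beta$ otherwise.

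Each $x\in G$ acts on $E$ as a $\sigma$-semilinear map of $W$, also written $x$, with $(xu,xv)=\mu\,(u,v)^\sigma$. We call $\mu$ the *multiplier* of $x$. For symplectic groups with $q$ odd, the square class of $\mu$ defines a homomorphism from $H$ to a group of order $2$.

For a singular vector $w\ne0$, the transvections
$$t_{w,a}:v\mapsto v+a(v,w)w$$
form a group $T_w\cong\mathbb F_q^+$. Here $a\in\mathbb F_q$ in the symplectic case, and $a+\bar a=0$ in the unitary case. We have
$$x\,t_{w,a}\,x^{-1}=t_{xw,\;a^\sigma/\mu}.\tag{2.1}$$

For $n\ge4$, let $Q_w$ be the subgroup of $\hat S$ acting trivially on $\langle w\rangle$ and on $w^\perp/\langle w\rangle$. The map $g\mapsto(g-1)|_{w^\perp}$ induces an isomorphism
$$Q_w/T_w\cong\mathrm{Hom}(w^\perp/\langle w\rangle,\langle w\rangle).\tag{2.2}$$
This group has order $N^2$, where $N=q^{n/2-1}$ in the symplectic case and $N=q^{n-2}$ in the unitary case.

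The subgroup $T_w$ is central in $Q_w$. For each $g\in Q_w\setminus T_w$, the commutators $[g,h]$ with $h\in Q_w$ exhaust $T_w$. Hence, over $\overline{\mathbb F}_r$, every irreducible $Q_w$-module on which $T_w$ acts nontrivially has dimension $N$.

### 2.4. The Mitchell group

Let $R\le\mathrm{GL}_6(\mathbb Z[\omega])$ be the complex reflection group $G_{34}$, where $\omega$ is a primitive cube root of unity. We take the following facts from [1, 13].

The group $R\cong6_1.U_4(3).2_2$ is generated by reflections of order $2$, and its centre has order $6$. Its derived subgroup $R'=6_1.U_4(3)$ is quasisimple and irreducible. Its order is the product of its degrees:
$$|R|=6\cdot12\cdot18\cdot24\cdot30\cdot42=39191040.$$

The coexponents of $R$ are $1,13,19,25,31,37$. So the identity of Orlik and Solomon [16] reads
$$\sum_{g\in R}\det(g)\,X^{\dim C_{\mathbb C^6}(g)}=(X-1)(X-13)(X-19)(X-25)(X-31)(X-37).\tag{2.3}$$
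By Steinberg's theorem [17], the stabiliser in $R$ of any vector of $\mathbb C^6$ is generated by reflections.

## 3. Techniques

Put $\overline V=V\otimes\overline{\mathbb F}_r$. For $x\in G$, let $\nu(x)$ be the least rank of $x-\lambda$ on $\overline V$, as $\lambda$ ranges over $\overline{\mathbb F}_r$. This depends only on the image of $x$ in $H$, and $\nu(x^{-1})=\nu(x)$. From now on, the order of an element of $G$ means the order of its image in $H$.

**Lemma 3.1.** *Let $x\in G\setminus Z$.*

*(i) $\nu([x,g])\le2\nu(x)$ for all $g\in G$.*

*(ii) $\nu(x)\ge d/\alpha(x)$.*

*Proof.* Choose $\lambda$ so that $x-\lambda$ has rank $\nu(x)$. The rank of $[x,g]-1$ equals that of $xg-gx=(x-\lambda)g-g(x-\lambda)$. This gives (i).

For (ii), take $\alpha(x)$ conjugates of $x$ generating a group $K$ with $E\le KZ$. Then $E\le K'$, so $E$ acts trivially on the intersection of the $\lambda$-eigenspaces of these conjugates. That intersection is therefore zero, and its codimension is at most $\alpha(x)\nu(x)$. ∎

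Let $s(H)$ be the number of subgroups of prime order in $H$.

**Proposition 3.2.** *The group $G$ has a regular orbit if either of the following holds, where $m,m_1,m_2$ lie in $(0,d/2]$.*

*(A) $\nu(x)\ge m$ for all $x$ of prime order, and $r^m\ge2s(H)$.*

*(B) $\nu(x)\ge m_1$ for all $x$ of odd prime order, $\nu(x)\ge m_2$ for all $x$ of order $2$, and*
$$|H|\,r^{-m_1}+2\,i_2(H)\,r^{-m_2}\le1.$$

*Proof.* Suppose that $\nu(x)\ge m$, and let the eigenspaces of $x$ in $V$ have dimensions $d_i\le d-m$. The function $(r^t-1)/t$ is increasing, so the number of nonzero eigenvectors of $x$ is
$$\sum_i(r^{d_i}-1)\le\frac{d}{d-m}\,(r^{d-m}-1)<2r^{-m}(r^d-1).$$

Elements generating the same subgroup of $H$ have the same eigenvectors, and $H$ has at most $|H|/2$ subgroups of odd prime order. So under either hypothesis some $v\ne0$ is not an eigenvector of any element of prime order. Then $G_v\le Z$, and hence $G_v=1$. ∎

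*Proof of Theorem 1.2(ii).* Choose conjugates of $x$ one at a time, each outside the group generated by the previous ones. The order of that group at least doubles at each step, so $\alpha(x)\le\log_2|H|$. Now apply Lemma 3.1(ii) and (A) with $m=d/\log_2|H|$. ∎

For the rest of this section we are in the setting of Section 2.3. Let $\Lambda$ be the set of nontrivial characters of $T_w$ that occur in $\overline V$. It is nonempty because $p\nmid r$, and its size does not depend on $w$. For odd $q$, define
$$\kappa=\begin{cases}2&\text{if $2$ is a square in $\mathbb F_q$,}\\3&\text{if $2$ is not a square and $3$ is a nonzero square,}\\4&\text{otherwise.}\end{cases}$$

**Lemma 3.3.** *If $\hat S$ is unitary or $q$ is even, then $|\Lambda|=q-1$. Otherwise $|\Lambda|=c(q-1)/2$, where $c\in\{1,2\}$ and $r^c\ge\kappa$. In the latter case, $c=2$ if some element of $G$ has nonsquare multiplier.*

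*Proof.* The stabiliser of $\langle w\rangle$ in $\hat S$ multiplies the parameter $a$ of $t_{w,a}$ by arbitrary elements $\gamma\bar\gamma$ with $\gamma\neq0$. In the first case it is therefore transitive on the nontrivial characters of $T_w$.

In the second case, write these characters as $\psi_b(t_{w,a})=\zeta^{\mathrm{Tr}(ab)}$, where $\zeta$ is a primitive $p$th root of unity and $b\in\mathbb F_q^\times$. There are two orbits, according to the square class of $b$.

Since $V$ is defined over $\mathbb F_r$, the set $\Lambda$ is invariant under $\psi_b\mapsto\psi_b^r=\psi_{rb}$. So if $c=1$, then $r$ is a nonzero square in $\mathbb F_q$, and $r\ge\kappa$. If $c=2$, then $r^c\ge4\geq\kappa$.

Finally, an element with nonsquare multiplier can be multiplied by an element of $E$ so that it fixes $w$. By (2.1), it then interchanges the two orbits. ∎

The next result is the main estimate.

**Proposition 3.4.** *Let $n\ge4$ and put $M=(1-1/p)\,|\Lambda|\,N$. Then $M\le d$. Every $x\in G\setminus Z$ satisfies $\nu(x)\ge M/2$, unless $\hat S$ is symplectic and $x$ has nonsquare multiplier, in which case $\nu(x)\ge M/4$.*

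*Proof.* For $\psi\in\Lambda$, the $\psi$-weight space $\overline V_\psi$ is a nonzero $Q_w$-module, so it has dimension at least $N$. Thus $M\le d$.

*Step 1: if $g\in Q_w\setminus T_w$, then $\nu(g)\ge M$.*

Given $\psi\in\Lambda$, choose $h\in Q_w$ with $\zeta=\psi([g,h])\ne1$. On $\overline V_\psi$ we have $g^h=\zeta g$. So the eigenvalues $\lambda,\zeta\lambda,\dots,\zeta^{p-1}\lambda$ of $g$ have equal multiplicities there, and $g-\lambda$ has rank at least $(1-1/p)N$ on $\overline V_\psi$. Now sum over $\psi$.

*Step 2: if $x\in G\setminus Z$ fixes a singular $1$-space $\langle w\rangle$, then $\nu(x)\ge M/2$.*

If $x$ acts nontrivially on $Q_w/T_w$, then some commutator $[x,g]$ lies in $Q_w\setminus T_w$. The bound follows from Step 1 and Lemma 3.1(i).

Otherwise, (2.2) shows that $x$ is linear on $W$ and acts as a single scalar on $\langle w\rangle$ and $w^\perp/\langle w\rangle$. So $x\in Q_w$ modulo scalars. If $x\notin T_w$, then Step 1 applies.

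If $x\in T_w$, choose a singular vector $w'\in w^\perp\setminus\langle w\rangle$, which exists as $n\ge4$. Then $x$ fixes $w'$ but is not in $Q_{w'}$ modulo scalars. So $x$ acts nontrivially on $Q_{w'}/T_{w'}$, and we are in the first case.

*Step 3: $x$ fixes no singular $1$-space.*

Regard $W$ as a vector space over $\mathbb F_p$, and consider the conditions $(u,u)=(u,xu)=0$. They amount to $f$ homogeneous quadratic equations in $nf$ variables in the symplectic case, and to $3f$ such equations in $2nf$ variables in the unitary case. As $n\ge4$, the Chevalley–Warning theorem gives a solution $u\ne0$.

The vectors $u$ and $u'=xu$ are independent, singular and perpendicular. Take $t=t_{u,a}\ne1$ and put $y=t^{-1}xtx^{-1}$. Then $\nu(y)\le2\nu(x)$ by Lemma 3.1(i). By (2.1),
$$y:v\mapsto v-a(v,u)u+b(v,u')u',\qquad b=a^\sigma/\mu .$$

Suppose that $b/a=\beta\bar\beta$ for some scalar $\beta$, and put $w=u+\beta u'$. For $v\in w^\perp$ we have $(v,u)=-\bar\beta(v,u')$, so
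$$(y-1)v=a\bar\beta\,(v,u')\,w .$$
Also $y$ fixes $w$, and $y-1$ has rank $2$ on $W$. Thus $y\in Q_w\setminus T_w$, and Step 1 gives $\nu(x)\ge M/2$.

In the unitary case $\beta$ always exists, since $b/a\in\mathbb F_q^\times$. In the symplectic case it exists precisely when $\mu$ is a square. If $\mu$ is not a square, we apply Step 2 to $y$, which fixes $\langle u\rangle$, and obtain $\nu(x)\ge M/4$. ∎

In most applications we use (A) in the following form. Put $\rho=2$ for odd $q$ and $\rho=3$ for even $q$, so that $r\ge\rho$. If $A\ge|\mathrm{Aut}(S)|$, then it suffices that
$$m\log_2\rho\ \ge\ \log_2(2A).\tag{$*$}$$
Our values of $A$ come from the order formulae in [8, §5.1].

In each family, the left side of $(*)$ grows like a power of $q$ and exponentially in the rank. The right side is logarithmic in $q$ and quadratic in the rank. Checking $(*)$ is therefore elementary, and we record the two sides for the smallest cases, rounding the left down and the right up.

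## 4. Proof of Theorem 1.1

Let $\mathfrak p$ be a prime of $\mathbb Z[\omega]$ above $43$. Since $43\equiv1\pmod3$, reduction modulo $\mathfrak p$ gives an $R$-module $V=\mathbb F_{43}^6$. As $43\nmid|R|$, reduction preserves the dimensions of fixed spaces, and $R'$ remains absolutely irreducible. In particular $V$ is faithful.

Let $G=\mathbb F_{43}^\times R=7\times R$. Its layer is $R'$, which is of Lie type in characteristic $3$. Moreover
$$|G|=274337280<6321363049=43^6,$$
so $b_0(G)=1$.

Let $v\in V$. Lift $v$ over the localisation of $\mathbb Z[\omega]$ at $\mathfrak p$, and average the lift over $R_v$. The result is a vector of $\mathbb C^6$ whose stabiliser is exactly $R_v$. Hence $R_v$ is generated by reflections, and so $\det$ is trivial on $R_v$ only when $R_v=1$.

By Frobenius reciprocity, the number of regular $R$-orbits on $V$ is therefore the multiplicity of $\det$ in the permutation character of $R$ on $V$. By (2.3), this multiplicity is
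$$\frac1{|R|}\sum_{g\in R}\det(g)\,|C_V(g)|=\frac{42\cdot30\cdot24\cdot18\cdot12\cdot6}{|R|}=1 .$$

A regular $G$-orbit would split into seven regular $R$-orbits. Hence $G$ has no regular orbit, and $b(G)\ge2$.

If $v$ lies in the regular $R$-orbit, then $G_v\cap R=1$, so $G_v$ has order $7$. Any vector moved by $G_v$ completes a base. Thus $b(G)=2$. ∎

## 5. Proof of Theorem 1.2: Linear groups

From now on $S$ is not in Table 1.

### 5.1. The groups $L_2(q)$

Put $e=(q-1)/(2,q-1)$. For even $q$, set $c=1$ and $\kappa=3$. Then $|\Lambda|=ce$ and $r^c\ge\kappa$ for all $q$, by Lemma 3.3. Define
$$k=\begin{cases}\lfloor(e-1)/2\rfloor&\text{if $q$ is not a square,}\\(e+1-\sqrt q)/2&\text{if $q$ is a square.}\end{cases}$$

**Lemma 5.1.** *Every $x$ of prime order satisfies $\nu(x)\ge ck$.*

*Proof.* If $x$ has odd order, then $\nu(x)\ge d/2\ge ce/2$ by Proposition 2.2(i) and Lemma 3.1(ii). So let $x$ have order $2$.

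Let $h$ generate the diagonal subgroup of $\mathrm{SL}_2(q)$, which normalises some $T_w$. Then $h$ has $c$ cycles of length $e$ on $\Lambda$, so $h^j$ has $c\,(j,e)$ cycles. A cycle of $L$ weight spaces contributes at least $L-1$ to the rank of $h^j-\lambda$. Hence
$$\nu(h^j)\ge c\,\bigl(e-(j,e)\bigr).$$

If the image of $x$ lies in $\mathrm{PGL}_2(q)$, then $x$ interchanges two points of the projective line. After conjugating by an element of $S$, we may assume that $x$ inverts $h$ modulo scalars.

Otherwise $q$ is a square and $x$ is $\mathrm{PGL}_2(q)$-conjugate to the standard field involution. In that case we may assume that $h^x=h^{\sqrt q}$.

So $[h,x]$ is $h^{-2}$ or $h^{\sqrt q-1}$ modulo scalars, and Lemma 3.1(i) gives the result. ∎

By (A), it suffices to show that $\kappa^k\ge2s(H)$. The bound $s(H)<fq^3$ gives this for even $q\ge32$ and for odd $q\ge89$. The smallest cases are $3^{15}>10\cdot32^3$ and $2^{21}>2\cdot89^3$.

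Next let $q$ be a prime with $37\le q\le83$. The group $\mathrm{PGL}_2(q)$ has $q^2$ involutions and $q+1$ subgroups of order $q$. At most three odd primes divide $q^2-1$, and each accounts for at most $q(q+1)/2$ subgroups. Thus $s(H)<3q^2$.

The same bound holds for $q=81$. Here the subgroups of orders $2,3,5,41$ number at most $6561+738$, $3280$, $3321$ and $3240$ respectively. The remaining cases are now as follows.

- For $q=71,73,79,81,83$, we have $k\ge16$ and $2^{16}>6\cdot83^2$.
- For $q=43,53,59,61,67$, we have $\kappa\ge3$, $k\ge10$ and $3^{10}>6\cdot67^2$.
- For $q=37$, we have $\kappa^k=3^8=6561$ and $s(H)\le1369+38+703+666=2776$.

### 5.2. The groups $L_n(q)$ with $n\ge3$

Take $A=2fq^{n^2-1}$ and $m=\lceil d_0/\alpha\rceil$, where $\alpha=4$ for $n=3$, $\alpha=6$ for $n=4$, and $\alpha=n$ for $n\geq5$. Then $\nu(x)\ge m$ by Lemma 3.1(ii) and Propositions 2.1 and 2.2. Inequality $(*)$ holds except when $(n,q)=(3,9)$, $(4,4)$ or $(4,5)$.

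| $(n,q)$ | $(3,8)$ | $(3,11)$ | $(4,7)$ | $(5,4)$ | $(6,3)$ | $(9,2)$ |
|---|---|---|---|---|---|---|
| left | 28.5 | 33 | 67 | 107.7 | 61 | 90.3 |
| right | 27.6 | 29.7 | 44.2 | 51 | 57.5 | 82 |

For the three exceptions we use (B), with $m_1=\lceil d_0/n\rceil$ and $m_2=m$. Proposition 2.3 applies with $B=5$ for $n=3$ and $B=9$ for $n=4$. The left side of the inequality in (B) is at most, respectively,
$$\frac{4\cdot9^8}{2^{30}}+\frac{40\cdot9^4}{2^{23}}<0.2,\qquad \frac{4\cdot4^{15}}{3^{21}}+\frac{20\cdot4^8}{3^{14}}<0.7,\qquad \frac{2\cdot5^{15}}{2^{39}}+\frac{24\cdot5^8}{2^{26}}<0.3 .$$

## 6. Proof of Theorem 1.2: Unitary groups

Let $S=U_n(q)$ and take $A=2fq^{n^2-1}$. For $n=3$, Lemma 3.1(ii) and Propositions 2.1 and 2.2 allow $m=\lceil q(q-1)/3\rceil$. For $n\ge4$, Lemma 3.3 and Proposition 3.4 allow
$$m=\tfrac12(1-1/p)(q-1)q^{n-2}.$$
Inequality $(*)$ holds for every group outside Table 1.

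| $(n,q)$ | $(3,8)$ | $(3,11)$ | $(4,5)$ | $(5,4)$ | $(7,3)$ | $(10,2)$ |
|---|---|---|---|---|---|---|
| left | 30.1 | 37 | 40 | 76 | 162 | 101.4 |
| right | 27.6 | 29.7 | 36.9 | 51 | 78.1 | 101 |

## 7. Proof of Theorem 1.2: Symplectic groups

Let $S=\mathrm{PSp}_n(q)$ with $n\ge4$.

### 7.1. Odd characteristic

Take $A=fq^{n(n+1)/2}$ and put
$$k=\tfrac14(1-1/p)(q-1)q^{n/2-1},$$
so that $M=2ck$ in Proposition 3.4. Elements with square multiplier, which include all elements of odd order, satisfy $\nu(x)\ge ck$. If $x$ has nonsquare multiplier, then $c=2$ by Lemma 3.3, so $\nu(x)\ge M/4=k$.

We may therefore take $m=k$. Inequality $(*)$ holds except when $(n,q)=(4,11)$, $(4,13)$ or $(12,3)$.

| $(n,q)$ | $(4,17)$ | $(6,7)$ | $(6,9)$ | $(8,5)$ | $(14,3)$ |
|---|---|---|---|---|---|
| left | 64 | 63 | 108 | 100 | 243 |
| right | 41.9 | 60 | 68.6 | 84.6 | 167.5 |

For the three exceptions, $(k,\kappa)$ is $(25,3)$, $(36,3)$ and $(81,4)$ respectively. We use (B) with $m_1=ck$ and $m_2=k$, noting that $r^{m_1}\ge\kappa^k$. Proposition 2.3 applies with $B=n(n+2)/4$. The left side of the inequality in (B) is at most, respectively,
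$$\frac{11^{10}}{3^{25}}+\frac{48\cdot11^5}{2^{25}},\qquad\frac{13^{10}}{3^{36}}+\frac{56\cdot13^5}{2^{36}},\qquad\frac{3^{78}}{4^{81}}+\frac{16\cdot3^{41}}{2^{81}} .$$
Each of these is less than $0.3$.

### 7.2. Even characteristic

Take $A=2fq^{n(n+1)/2}$. Lemma 3.1(ii) and Propositions 2.1 and 2.2 allow $m=\lceil d_0/(n+1)\rceil$, and $(*)$ holds for every group outside Table 1. For $(n,q)=(4,8)$, $(6,4)$ and $(12,2)$ it reads $63.3\ge33.6$, $85.5\ge45$ and $80.8\ge80$.

## 8. Proof of Theorem 1.2: Orthogonal groups

Let $S=\mathrm P\Omega_n^\epsilon(q)$ with $n\ge7$, and with $q$ odd if $n$ is odd. Take $A=6fq^{28}$ for $n=8$, and $A=2fq^{n(n-1)/2}$ otherwise.

As in Section 7.2, we may take $m=\lceil q^{n-3}/n\rceil$, and $(*)$ holds for every group outside Table 1. For $(n,q)=(7,5)$, $(8,4)$, $(9,3)$ and $(12,2)$ it reads $90\ge50.8$, $202\ge60.6$, $81\ge59.1$ and $68.1\ge68$.

## 9. Proof of Theorem 1.2: Exceptional groups

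Let $S$ be exceptional of untwisted rank $l$. Take $A=3fq^D$ and $m=\lceil d_0/(l+4)\rceil$, with $d_0$ and $D$ as in Table 2. Then $\nu(x)\geq m$ by Lemma 3.1(ii) and Propositions 2.1 and 2.2. Inequality $(*)$ holds for every group outside Table 1, and Table 2 gives its two sides at the least relevant $q$.

| $S$ | $d_0$ | $D$ | least $q$ | left | right |
|---|---|---|---|---|---|
| ${}^2B_2(q)$ | $(q-1)\sqrt{q/2}$ | 5 | 32 | 33 | 30 |
| ${}^2G_2(q)$ | $q(q-1)$ | 7 | 27 | 117 | 38 |
| $G_2(q)$ | $q(q^2-1)$ | 14 | 7 | 56 | 42 |
| ${}^3D_4(q)$ | $q^3(q^2-1)$ | 28 | 4 | 190 | 60 |
| ${}^2F_4(q)$ | $q^4(q-1)\sqrt{q/2}$ | 26 | 8 | $>10^4$ | 83 |
| $F_4(q)$ | $q^6(q^2-1)$ | 52 | 3 | 729 | 86 |
| $E_6(q)$, ${}^2E_6(q)$ | $q^9(q^2-1)$ | 78 | 2 | 244 | 81 |
| $E_7(q)$ | $q^{15}(q^2-1)$ | 133 | 2 | $>10^4$ | 136 |
| $E_8(q)$ | $q^{27}(q^2-1)$ | 248 | 2 | $>10^4$ | 251 |

*Table 2. Exceptional groups.*

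This proves Theorem 1.2(i). Table 1 is finite, and part (ii) bounds $|V|$ for each group in it, so the final assertion of the theorem follows. ∎
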